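\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Kbar}{{\overline K}}

\begin{document}

\title[Polynomial orbits: a short proof]
{A short proof of the Ghioca--Tucker--Zieve theorem on polynomial orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ghioca, Tucker and Zieve showed that two complex polynomials of the same
degree $d>1$ share an iterate whenever an orbit of one meets an orbit of the
other in an infinite set. We deduce this from the theorems of Siegel and
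Northcott by computing the degree of one resultant. We also recover their
case of the dynamical Mordell--Lang conjecture.
\end{abstract}

\maketitle

\section{Introduction}

The orbit of a point $x_0$ under a polynomial $f$ is the set
$\OO_f(x_0):=\{f^n(x_0):n\ge 0\}$, where $f^n$ stands for the $n$-fold
composite of $f$. We give a short proof of the following theorem of Ghioca,
Tucker and Zieve \cite[Thm.~1.1]{GTZ1}.

\begin{thm}\label{orbits}
Suppose that $f,g\in\C[X]$ have the same degree $d>1$, and that
$\OO_f(x_0)\cap\OO_g(y_0)$ is infinite for some $x_0,y_0\in\C$. Then
$f^n=g^n$ for some $n\ge 1$.
\end{thm}

This theorem was motivated by the dynamical Mordell--Lang conjecture, which
predicts in particular that an irreducible curve containing infinitely many
points of an orbit is periodic. We also prove the other two main results of
\cite{GTZ1}, numbered 1.4 and 1.5 there.

\begin{thm}\label{lines}
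Let $f,g$ be polynomials over a field $K$ of characteristic zero, and let
$x_0,y_0\in K$. Every line $L\subset\A^2$ over $K$ which contains infinitely
many distinct points of the form $(f^n(x_0),g^n(y_0))$ is periodic under
$(f,g)$.
\end{thm}

\begin{thm}\label{product}
Let $f,g$ be polynomials of the same degree $d>1$ over a field $K$ of
characteristic zero, let $x_0,y_0\in K$, and let $\ell\in K[X]$ have degree
one. If the line $Y=\ell(X)$ meets $\OO_f(x_0)\times\OO_g(y_0)$ in an
infinite set, then $g^n\circ\ell=\ell\circ f^n$ for some $n\ge 1$.
\end{thm}

The original proof of Theorem~\ref{orbits} applies the Bilu--Tichy
classification \cite{BT}, which rests on Siegel's theorem and on Ritt's theory
of polynomial decomposition, to the equations $f^k(X)=g^k(Y)$. Further
decomposition arguments and a separate treatment of monomials settle the
number field case. A specialization argument, using theorems of Ritt,
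Call--Silverman and Benedetto, then gives the result over $\C$. The sequel
\cite{GTZ2} allows unequal degrees and avoids specialization, at the cost of
more decomposition theory. Pakovich gave another proof based on decompositions
of iterates \cite[\S6]{Pak1}, and has recently extended the theorem to all
rational functions of degree at least two \cite{Pak2}. The latter paper is
brief, but it draws on Faltings' theorem, on Moriwaki's heights, on earlier
work about the genus of the curves $A^k(X)=U(Y)$ and about special maps, and
on the description of rational functions having the same periodic points.

One can also reach Theorem~\ref{orbits} by combining a height argument with
later cases of the dynamical Mordell--Lang conjecture. Xie \cite{Xie} treats
curves under coordinatewise polynomial maps over $\overline\Q$, using Siegel's
theorem and a local theorem on superattracting germs; Ghioca and Nguyen
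\cite[\S7]{GN} pass to $\C$ by specialization. A recent preprint of Zhang
\cite{Zhang} treats all coordinatewise maps on products of curves by $p$-adic
and Galois-theoretic methods.

Our proof of Theorem~\ref{orbits} has three steps. First, the form of highest
degree in $g^k(Y)-f^k(X)$ is squarefree, so Siegel's theorem gives this
polynomial a factor $P_k$ of degree one or two. Second, the curves $P_k=0$
have only finitely many points at infinity between them, so two of them, say
$P_k=0$ and $P_l=0$ with $2\le k<l$, have the same points at infinity. Third,
if $f^{l-k}\ne g^{l-k}$ then these two curves meet at infinity to a higher
order than B\'ezout's theorem allows. We never need to know what the factors
$P_k$ are. Consequently there is no polynomial decomposition, no canonical
height, no specialization and no local dynamics in the argument, and monomials
and Chebyshev polynomials need no separate treatment.

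The first two steps adapt known ideas. The equations $f^k(X)=g^k(Y)$ come from
\cite{GTZ1}, and the use of Siegel's theorem over a finitely generated ring in
place of specialization comes from \cite{GTZ2}. Quadratic factors of
$F(X)-G(Y)$ were classified by Bilu \cite{Bilu} and already play a role in
\cite{BT}. The closest earlier argument is that of Xie \cite[\S8]{Xie}, who
controls the points at infinity of the successive preimages of a curve by means
of the theorems of Siegel and Northcott. Yang and Zheng \cite{YZ} begin in the
same way, and then show under a degree gap hypothesis that these preimages
become ever closer to lines at infinity. A similar use of Northcott's theorem
occurs in \cite[Lemma~1.2]{Pak2}. Our contribution is the third step,
Proposition~\ref{key}, which we have not seen elsewhere, and which replaces
the classification or local analysis in these works.

Section~\ref{previous} collects the classical facts we use. In
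Section~\ref{equal} we derive Theorems~\ref{orbits} and \ref{product} from
Proposition~\ref{key}, and in Section~\ref{keyproof} we prove that
proposition. Section~\ref{remaining}, which is not needed for those two
theorems, supplies the remaining cases of Theorem~\ref{lines}. We close with
some comments on the scope of the method.

\begin{notation}
We write $\N$ for $\{1,2,\dots\}$ and $\Kbar$ for an algebraic closure of $K$.
Exponents on $f$ and $g$ denote iterates, with $f^0=X$; all other exponents
denote powers. Rings are finitely generated when they are so as $\Z$-algebras.
For nonzero $P\in K[X,Y]$, we write $\deg(P)$ for the total degree and $P^*$
for the \emph{leading form}, that is, the homogeneous part of degree
$\deg(P)$. Thus $(PQ)^*=P^*Q^*$. We call $P$ \emph{monic} if $Y^{\deg(P)}$ has
coefficient $1$ in $P$.
\end{notation}

\section{Previous results}\label{previous}

Nothing in this section is new, and none of it involves dynamics.

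\subsection{Integral points}

We need only the part of Siegel's theorem that concerns points at infinity.
The version for finitely generated rings is due to Lang \cite{Lang1}; see
\cite[Thms.~8.2.4 and 8.5.1]{Lang2}.

\begin{thm}\label{siegel}
Let $R$ be a finitely generated domain of characteristic zero with fraction
field $K$, and let $P$ be irreducible in $K[X,Y]$. If $P$ has infinitely many
zeros in $R\times R$, then the curve $P=0$ has at most two points at infinity.
In particular, $P^*$ has at most two nonproportional linear factors
over~$\Kbar$.
\end{thm}

The theorem is often stated for absolutely irreducible $P$. That condition is
automatic here, since otherwise every zero in $K\times K$ would lie in the
finite intersection of two conjugate components.

\subsection{Radicals of bounded degree}

Northcott's theorem \cite{Northcott} says that a set of algebraic numbers of
bounded degree and bounded logarithmic Weil height $h$ is finite. It has the
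following standard consequence.

\begin{lemma}\label{radicals}
Let $K$ be a finitely generated extension of\/ $\Q$, and let $c\in K$ be
nonzero. There are only finitely many $z\in\Kbar$ such that $[K(z):K]\le 2$
and $z^n=c$ for some $n\in\N$.
\end{lemma}

\begin{proof}
The algebraic closure $E$ of $\Q(c)$ in $K$ is finite over $\Q(c)$, because
$K$ is finitely generated. The conjugates of $z$ over $K$ are algebraic over
$\Q(c)$, so the minimal polynomial of $z$ over $K$ has coefficients in $E$.
Hence $[\Q(z):\Q(c)]\le 2[E:\Q(c)]$. If $c$ is transcendental then the left
side equals $n$, so $n$ is bounded. If $c$ is algebraic then $z$ has bounded
degree and $h(z)=h(c)/n\le h(c)$, so Northcott's theorem applies.
\end{proof}

\subsection{Resultants}

Let $P\in K[X,Y]$ be monic of degree $e>0$, and let
$y_1,\dots,y_e\in\overline{K(X)}$ be its roots as a polynomial in $Y$. The
resultant of $P$ and $Q\in K[X,Y]$ with respect to $Y$ is
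\[
N_P(Q):=\prod_{i=1}^e Q(X,y_i)\in K[X].
\]
It is multiplicative in $Q$, and depends only on $Q$ modulo $P$.

\begin{lemma}\label{resultant}
For $Q\ne 0$ we have $\deg(N_P(Q))\le e\deg(Q)$, with equality if and only if
$P^*$ and $Q^*$ are coprime.
\end{lemma}

\begin{proof}
Put $m=\deg(Q)$ and $t=1/X$, and write $P^*=\prod_i(Y-\zeta_iX)$. The
polynomials $t^eP(1/t,Z/t)$ and $t^mQ(1/t,Z/t)$ lie in $K[t,Z]$, and at $t=0$
they become $P^*(1,Z)$ and $Q^*(1,Z)$. The first has leading coefficient $1$
in $Z$ and roots $ty_i$. By the theorem on symmetric functions,
$t^{em}N_P(Q)$ is therefore a polynomial in $t$ with constant term
$\prod_iQ^*(1,\zeta_i)$.
\end{proof}

\section{The equal degree case}\label{equal}

Let $K$ be a field of characteristic zero, and let $f,g\in K[X]$ have degree
$d>1$ and leading coefficients $a$ and $b$. For $k\in\N$, put
\[
\Phi_k:=g^k(Y)-f^k(X).
\]
If $\mu\in\Kbar$ satisfies $\mu^{d-1}=a/b$, then
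\begin{equation}\label{leading}
\Phi_k^*=b^{(d^k-1)/(d-1)}\bigl(Y^{d^k}-\mu^{d^k-1}X^{d^k}\bigr).
\end{equation}
This form is squarefree, and every factor of $\Phi_k$ is a constant multiple of
a monic polynomial. The following result is proved in Section~\ref{keyproof}.

\begin{prop}\label{key}
Let $k<l$, and let $P$ and $Q$ be monic factors of\/ $\Phi_k$ and $\Phi_l$,
respectively, in $K[X,Y]$. If $P^*=Q^*$ and $0<\deg(P)<d^k$, then
$f^{l-k}=g^{l-k}$.
\end{prop}

We deduce a Diophantine statement in which orbits do not appear.

\begin{thm}\label{rings}
Let $R$ be a finitely generated domain of characteristic zero, and let
$f,g\in R[X]$ have the same degree $d>1$. If $f^k(X)=g^k(Y)$ has infinitely
many solutions in $R\times R$ for each $k\in\N$, then $f^n=g^n$ for some
$n\in\N$.
\end{thm}

\begin{proof}
Adjoin $\mu$ to $R$, and let $K$ be the fraction field of $R$. For each $k$,
choose a monic irreducible factor $P_k\in K[X,Y]$ of $\Phi_k$ having infinitely
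many zeros in $R\times R$. By \eqref{leading}, the form $P_k^*$ is a product
of $\deg(P_k)$ distinct factors $Y-\zeta X$, each with
\[
(\mu/\zeta)^{d^k}=\mu.
\]
Theorem~\ref{siegel} gives $\deg(P_k)\le 2$. Since $P_k^*(1,\zeta)=0$, it
follows that $[K(\zeta):K]\le 2$. By Lemma~\ref{radicals}, applied to
$z=\mu/\zeta$, the numbers $\zeta$ lie in a finite set independent of $k$.
Hence $P_k^*=P_l^*$ for some $l>k\ge 2$. As $\deg(P_k)\le 2<d^k$,
Proposition~\ref{key} gives $f^{l-k}=g^{l-k}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{orbits} and \ref{product}]
Theorem~\ref{orbits} is the case $K=\C$, $\ell=X$ of Theorem~\ref{product}. To
prove the latter, replace $f$ by $\ell\circ f\circ\ell^{-1}$ and $x_0$ by
$\ell(x_0)$, where $\ell^{-1}$ is the inverse map; this reduces us to
$\ell=X$. Both orbits lie in the ring $R$ generated by $x_0$, $y_0$ and the
coefficients of $f$ and $g$. Fix $k\in\N$. With at most $2k$ exceptions, each
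point of $\OO_f(x_0)\cap\OO_g(y_0)$ can be written as $f^m(x_0)=g^n(y_0)$ with
$m,n\ge k$, and so yields the solution $(f^{m-k}(x_0),g^{n-k}(y_0))$ of
$f^k(X)=g^k(Y)$. Distinct points yield distinct solutions, so
Theorem~\ref{rings} applies.
\end{proof}

\section{Proof of Proposition~\ref{key}}\label{keyproof}

On the curve $P=0$, the function $\Phi_l$ is a polynomial in $f^k(X)$. This
forces the degree of a resultant to be divisible by $d^k$.

\begin{proof}[Proof of Proposition~\ref{key}]
Suppose that $H:=g^{l-k}-f^{l-k}$ is nonzero. Put $e=\deg(P)=\deg(Q)$, and
write $\Phi_l=QW$. Since $g^k(Y)\equiv f^k(X)\pmod P$, we have
\[
QW=g^{l-k}(g^k(Y))-f^{l-k}(f^k(X))\equiv H(f^k(X))\pmod P,
\]
and therefore
\begin{equation}\label{norms}
N_P(Q)\,N_P(W)=\bigl(H(f^k(X))\bigr)^e.
\end{equation}
In particular $N_P(Q)\ne 0$. Now $Q^*=P^*$, whereas $W^*$ is coprime to $P^*$
because $P^*W^*=\Phi_l^*$ is squarefree. So Lemma~\ref{resultant} gives
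\[
0\le\deg(N_P(Q))<e^2\qquad\text{and}\qquad\deg(N_P(W))=e(d^l-e).
\]
Taking degrees in \eqref{norms} and dividing by $e$, we obtain
\[
d^l-e\le d^k\deg(H)<d^l.
\]
Since $e<d^k$, this places a multiple of $d^k$ strictly between $d^l-d^k$ and
$d^l$, which is impossible.
\end{proof}

This completes the proof of Theorems~\ref{orbits} and \ref{product}.

\begin{remark}
Geometrically, $e^2-\deg(N_P(Q))$ is the intersection number of the curves
$P=0$ and $Q=0$ along the line at infinity. Equation \eqref{norms} makes it a
positive multiple of $ed^k$, which exceeds the B\'ezout bound $e^2$.
\end{remark}

\section{The remaining cases}\label{remaining}

Theorem~\ref{lines} also covers linear polynomials and polynomials of unequal
degrees. For the latter we compare rates of growth at a single absolute value,
as suggested in the remark closing \cite[\S5]{GTZ1}. The absolute value is
supplied by the next lemma. It is a form of the discrete embeddability of
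finitely generated fields \cite[\S2]{GHW}, and we include a proof.

\begin{lemma}\label{unbounded}
Let $R$ be a finitely generated domain of characteristic zero with fraction
field $K$. If $S\subseteq R$ is bounded with respect to each absolute value on
$K$, then $S$ is finite.
\end{lemma}

\begin{proof}
Let $t_1,\dots,t_r$ be a transcendence basis of $K/\Q$, put
$A=\Z[t_1,\dots,t_r]$, and let $E$ be the fraction field of $A$. Choose a
nonzero $q\in A$ such that every element of $R$ is integral over $A[1/q]$.
Let $S'$ be the set of coefficients of the polynomials
$\prod_\sigma(X-\sigma(s))$ with $s\in S$, where $\sigma$ runs over the
finitely many $E$-embeddings $K\to\overline E$. It is enough to show that $S'$
is finite. We have $S'\subseteq A[1/q]$, as this ring is integrally closed.
Each absolute value on $E$ extends to $\overline E$ and then pulls back to $K$
along each $\sigma$, so $S'$ is bounded for each absolute value on $E$.

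The absolute values attached to the prime factors of $q$ in $A$ show that
$q^mS'\subseteq A$ for some $m$. The absolute value $2^{\deg}$ shows that the
members of $q^mS'$ have total degree at most some $D$. Finally, evaluation at
any point of $\C^r$ with algebraically independent coordinates defines an
absolute value on $E$. Such points are dense in $\C^r$, so these evaluations
span the dual of the space of complex polynomials of degree at most $D$. Hence
the coefficients of the members of $q^mS'$ are bounded. They are integers, so
$S'$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lines}]
Write $x_n=f^n(x_0)$ and $y_n=g^n(y_0)$. If $L$ is the line $X=\alpha$, then
$\alpha$ is periodic for $f$ and $g$ is nonconstant, so $L$ is periodic. The
same reasoning applies to horizontal lines. Otherwise, conjugating $f$ by a
linear polynomial, we may take $L$ to be the diagonal, and we must find
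$k\in\N$ with $f^k=g^k$.

Both orbits are now infinite, as is $\M:=\{n\in\N:x_n=y_n\}$. By symmetry we
may assume that $d:=\deg(f)$ and $e:=\deg(g)$ satisfy $d\ge e\ge 1$. Let $R$
be generated by $x_0$, $y_0$ and the coefficients of $f$ and $g$, and replace
$K$ by the fraction field of $R$. Theorem~\ref{product} handles $d=e>1$, which
leaves two cases.

\emph{Case 1: $d>e$.} By Lemma~\ref{unbounded}, the sequence $(x_n)$ is
unbounded for some absolute value on $K$. Put $\lambda(z)=\log\max\{1,|z|\}$,
and choose $C>0$ such that
\[
\lambda(f(z))\ge d\lambda(z)-C\qquad\text{and}\qquad
\lambda(g(z))\le e\lambda(z)+C
\]
for all $z\in K$. Choose $m$ with $\lambda(x_m)>C$. Since $d\ge 2$, induction
gives
\[
\lambda(x_n)-C\ge d^{n-m}(\lambda(x_m)-C)\qquad\text{and}\qquad
\lambda(y_n)\le e^n(\lambda(y_0)+nC)
\]
for $n\ge m$. Thus $x_n\ne y_n$ for all large $n$, a contradiction.

\emph{Case 2: $d=e=1$.} Here we follow \cite[Prop.~5.3]{GTZ1}. Let $a$ and $b$
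be the leading coefficients of $f$ and $g$. If $a=b=1$, then
$x_n-y_n=x_0-y_0+n(f(0)-g(0))$, so $f=g$. We may therefore assume $a\ne 1$.
Then $x_n=p+ua^n$, where $p$ is the fixed point of $f$, and since the orbit is
infinite, $u\ne 0$ and $a$ is not a root of unity. Lemma~\ref{unbounded},
applied to the powers of $a$, gives an absolute value with $|a|>1$. This rules
out $b=1$, for which $|y_n|=O(n)$. So $y_n=q+vb^n$, where $q$ is the fixed
point of $g$ and $v\ne 0$.

For some $i\in\{0,1,2\}$, the set $\M$ contains infinitely many integers
$3j+i$. These give infinitely many points $(a^j,b^j)\in R\times R$ on the cubic
\[
ua^iX^3-vb^iY^3=q-p.
\]
If $p\ne q$, this cubic is irreducible (its projective closure is smooth) and
has three points at infinity, contrary to Theorem~\ref{siegel}. Hence $p=q$,
and $(a/b)^n=v/u$ for all $n\in\M$. It follows that $a^k=b^k$ for some
$k\in\N$, and then $f^k=p+a^k(X-p)=g^k$.
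\end{proof}

\section{Further remarks}

The proof of Theorem~\ref{rings} uses only boundedly many $k$, with a bound
depending on $K$ and $\mu$ alone. For example, if $f,g\in\Z[X]$ have the same
degree $d>1$ and leading coefficient $1$, and $R=\Z$, then $P_k^*$ is one of
the six forms $Y\pm X$, $Y^2\pm X^2$, $Y^2\pm XY+X^2$. So the values
$2\le k\le 8$ suffice. Infinitely many solutions for $k=8$ give infinitely
many for each smaller $k$. Hence $f^8(X)=g^8(Y)$ has only finitely many
integer solutions unless $f$ and $g$ share an iterate.

Equality of the degrees is what makes $\Phi_k^*$ squarefree, and our argument
does not reprove the extension of Theorem~\ref{orbits} to unequal degrees in
\cite{GTZ2}. We leave open whether that extension can be obtained from a
similar count of intersections at infinity.

\end{document}
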